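\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\WC}{\mathrm{WC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\textsl{#1}}
\DeclareMathOperator{\Sh}{Sh}

\title{Wigglyhedra of planar point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The wiggly complex of a finite planar point set consists of the pointed and non-crossing sets of arcs that follow segments between the points and dodge the points met on the way.
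We prove that, once its boundary arcs are discarded, it is always the boundary complex of a simplicial polytope, as conjectured by A.~Bapat and V.~Pilaud.
This was known for points in general position and for aligned points.
Our tool is a shadow map, which perturbs the points and pulls the arcs tight.
It leads to an explicit system of inequalities, from which the pseudotriangulation polyhedron of the perturbed points is recovered by deleting inequalities.
\end{abstract}

\maketitle

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.9]
\draw (-2,0)--(-1,1)--(2,0)--(1,-1)--cycle;
\draw[thick] (-2,0)--(0,0)--(1,-1);
\draw[thick,red] (-2,0) .. controls (-.5,.35) and (.5,.35) .. (2,0);
\foreach \x/\y/\l/\s in {-2/0/1/left,-1/1/2/above,0/0/3/below,1/-1/4/below,2/0/5/right}
  \fill (\x,\y) circle (1.8pt) node[\s] {$\l$};
\begin{scope}[xshift=6.5cm]
\draw (-2,0)--(-1,1)--(2,0)--(1,-1)--cycle;
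\draw[thick] (0,.25)--(1,-1);
\draw[thick,red] (-2,0)--(0,.25)--(2,0);
\foreach \x/\y/\l/\s in {-2/0/1/left,-1/1/2/above,0/.25/3/below,1/-1/4/below,2/0/5/right}
  \fill (\x,\y) circle (1.8pt) node[\s] {$\l$};
\end{scope}
\end{tikzpicture}
\caption{A wiggly pseudotriangulation (left) and its shadow (right).}
\label{fig:shadow}
\end{figure}

\tableofcontents

\section*{Introduction}

A straight-line graph in the plane is pointed when the edges at each vertex fit in an open half-plane.
On $n$ points in general position, the maximal pointed and non-crossing graphs are the pointed pseudotriangulations, and they all have $2n-3$ edges.
G.~Rote, F.~Santos and I.~Streinu~\cite{RSS} showed that they are the vertices of a simple polytope, which they obtained by perturbing the cone of expansive motions of the points.

When some points are aligned, an edge can run into other points, and one can let it pass on either side of each of them.
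The resulting wiggly arcs were introduced by A.~Bapat and V.~Pilaud~\cite{BP}.
Their motivation comes from categorical representation theory, where planar point sets encode stability conditions and curves encode spherical objects (see also~\cite{BDL}).
When all points lie on one line, they proved that the complex of pointed and non-crossing sets of internal wiggly arcs is dual to a simple polytope, the wigglyhedron.
They conjectured that this complex is polytopal for every planar point set.
The constructions in the two extreme cases are very different: one relies on rigidity theory, the other on $g$-vectors and the weak order.
To our knowledge, the conjecture has remained open between these extremes.
(The polyhedron of D.~Orden and F.~Santos~\cite{OS} allows aligned points, but it realizes another complex, made of marked straight-line graphs.)

We prove this conjecture.
For any $n \ge 3$ points whose convex hull has $b$ vertices, we give explicit inequalities for a simple polytope of dimension $2n-3-b$ dual to the complex of internal wiggly arcs (Theorem~\ref{thm:polytope}).

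Our approach comes from the Hochschild polytopes of V.~Pilaud and D.~Poliakova~\cite{PP}.
There, a shadow map from painted trees to lighted shades glues the cones of a fine fan into those of a coarse fan, and the coarse polytope is obtained by deleting inequalities of the fine one.
We use the same mechanism with the known and the unknown exchanged: we look for a shadow of the wiggly complex which is already polytopal, and then restore the deleted inequalities.
Our shadow map moves the points into general position and pulls each arc tight, as in Figure~\ref{fig:shadow}.
The normal vector of an arc is the sum of the normal vectors of the edges of its shadow, and deleting the inequalities of the arcs which bend gives back the polyhedron of~\cite{RSS}.
The lattice theory of~\cite{PP} plays no role here.

Two other ingredients are borrowed.
Pulling curves tight around points in general position is what relates spherical objects to pseudotriangulations in~\cite{BDL}.
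Our treatment of the fibers of the shadow map, including the quadratic right hand sides, adapts the triangulations of flow cones of V.~Danilov, A.~Karzanov and G.~Koshevoy~\cite{DKK}.

The construction also connects the two previously known cases.
Every point set in general position is a perturbation of aligned points.
Hence, each pseudotriangulation polyhedron on $n$ points is obtained by deleting inequalities from some realization of one and the same complex, the wiggly complex of $n$ points on a line.

Section~\ref{sec:combinatorics} recalls wiggly complexes and studies the shadow map.
Section~\ref{sec:polytopes} constructs the polytopes.
Section~\ref{sec:truncations} factors the shadow map into edge subdivisions, and derives that the $\gamma$-vector is nonnegative when all points lie on the boundary of their convex hull.

\section{Wiggly arcs and pointed graphs}
\label{sec:combinatorics}

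We recall the wiggly complex (Section~\ref{subsec:wiggly}) and encode its arcs by polygonal paths on a perturbed point set (Section~\ref{subsec:strings}).
This defines the shadow map (Section~\ref{subsec:shadow}), whose fibers we then examine (Section~\ref{subsec:fibers}).

\subsection{Wiggly complexes}
\label{subsec:wiggly}

Fix a set $P$ of $n \ge 3$ points $p_i = (x_i,y_i)$ in the plane.
After a rotation, we assume that $x_1 < \dots < x_n$.
A \defn{line} of $P$ is a maximal subset of $[n]$ indexing aligned points, and $L_{ik}$ denotes the line containing $i$ and $k$.
We refer to the open half-planes above and below a non-vertical straight line as its sides $+1$ and $-1$.

\begin{definition}[\cite{BP}]
For $i<k$, a \defn{wiggly arc} starting at $i$ and ending at $k$ is a word $\alpha = (\alpha_j)_{j \in D(\alpha)}$ indexed by $D(\alpha) := L_{ik} \cap [i,k]$, with $\alpha_j = 0$ at the two \defn{endpoints} $j \in \{i,k\}$, and $\alpha_j = \pm 1$ at the other elements of $D(\alpha)$, called \defn{inner points}.
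We say that $\alpha$ lies on the line $L_{ik}$.
\end{definition}

We draw $\alpha$ as a curve which follows the segment $[p_i,p_k]$ and passes just above $p_j$ when $\alpha_j = +1$, and just below $p_j$ when $\alpha_j = -1$.
Two arcs cross when their curves are forced to meet away from their endpoints.
The next definition lists the ways in which this happens.

\begin{definition}
Two wiggly arcs $\alpha, \alpha'$ \defn{cross} if, up to exchanging them, one of the following holds:
\begin{enumerate}[(C1)]
\item they lie on distinct lines and their open segments meet,
\item $\alpha'$ joins an inner point $j$ of $\alpha$ to a point on side $\alpha_j$ of the line of $\alpha$,
\item they lie on the same line, and $\alpha - \alpha'$ takes both a positive and a negative value on $D(\alpha) \cap D(\alpha')$.
\end{enumerate}
A set $F$ of wiggly arcs is \defn{pointed} if no $p_j$ lies in the convex hull of the points $p_m$ such that $F$ contains an arc with endpoints $j$ and $m$.
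\end{definition}

For arcs on the same line, we write $\alpha \preccurlyeq \alpha'$ if $\alpha_j \le \alpha'_j$ for all $j \in D(\alpha) \cap D(\alpha')$.
Thus (C3) fails exactly when $\alpha \preccurlyeq \alpha'$ or $\alpha' \preccurlyeq \alpha$.
Two arcs on the same line are \defn{opposite} if one ends where the other starts.
By Carath\'eodory's theorem, a set of arcs is not pointed exactly when it contains two opposite arcs, or three arcs with a common endpoint whose directions positively span the plane.

\begin{definition}[\cite{BP}]
The \defn{wiggly complex} $\WC(P)$ is the simplicial complex of pointed sets of pairwise non-crossing wiggly arcs.
Its facets are the \defn{wiggly pseudotriangulations}.
\end{definition}

Each side of the upper (resp.~lower) convex hull of $P$ carries a \defn{boundary arc}, which joins its two ends and has letter $+1$ (resp.~$-1$) at all inner points.
The number $b$ of boundary arcs is the number of vertices of the convex hull, with $b = 2$ when $P$ is aligned.
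A boundary arc crosses no arc, and pointedness is automatic at its endpoints, so it belongs to all facets.
The other arcs are \defn{internal}, and they induce the \defn{reduced wiggly complex} $\WC^\circ(P)$, which is also the link of the set of boundary arcs.

\begin{example}
\label{exm:square}
Let $P$ consist of $(-2,0)$, $(-1,1)$, $(0,0)$, $(1,-1)$, $(2,0)$, as in Figure~\ref{fig:shadow}.
The internal arcs are $13$, $35$, $23$, $34$, $15^\pm$ and $24^\pm$, where the exponent is the letter at $3$.
The complex $\WC^\circ(P)$ has $12$ facets, obtained by adding
\begin{itemize}
\item $13$ or $35$ to one of $\{15^+,15^-\}$, $\{15^-,23\}$, $\{15^+,34\}$, or
\item $23$ or $34$ to one of $\{24^+,24^-\}$, $\{24^+,13\}$, $\{24^-,35\}$.
\end{itemize}
\end{example}

\subsection{Perturbations and strings}
\label{subsec:strings}

We now move the points vertically.

\begin{definition}
A \defn{perturbation} of $P$ is a set $Q$ of points $q_i = (x_i,z_i)$, no three aligned, such that
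\begin{enumerate}[(P1)]
\item each non-aligned triple of $P$ has the same orientation in $Q$,
\item two subsets of $[n]$ with disjoint convex hulls in $P$ have disjoint convex hulls in $Q$.
\end{enumerate}
\end{definition}

These are finitely many open conditions, so any small generic vertical move gives a perturbation.
We fix one from now on.
The wiggly arcs of $Q$ are plain edges, and we write $\Delta(Q) := \WC(Q)$ for the complex of pointed non-crossing graphs on $Q$.

\begin{definition}
A \defn{string} from $i$ to $k$ is a path $i = j_0 < j_1 < \dots < j_r = k$, with $r \ge 1$, whose vertices all belong to $L_{ik}$.
Drawn on $Q$, it is the graph of a piecewise linear function $s : [x_i,x_k] \to \R$.
Its vertices $j_1, \dots, j_{r-1}$ are its \defn{bends}, and each is either strictly concave or strictly convex.
The \defn{arc of the string} is the wiggly arc $\alpha$ of $P$ from $i$ to $k$ whose letter at an inner point $j$ is
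\begin{itemize}
\item the sign of $s(x_j) - z_j$ if $j$ is not a bend,
\item $+1$ if $j$ is a concave bend, and $-1$ if $j$ is a convex bend.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:comparison}
Let $s,s'$ be two strings on the same line, with arcs $\alpha,\alpha'$.
If $\alpha \preccurlyeq \alpha'$, then $s \le s'$ wherever both functions are defined.
\end{lemma}

\begin{proof}
Suppose that $s-s'$ has a positive maximum, and consider the leftmost abscissa where it is reached.
Either it is an end of the common interval of definition, or the slope of $s-s'$ strictly decreases there.
It is thus some $x_j$, where $j$ is an endpoint or a concave bend of $s$, or an endpoint or a convex bend of $s'$.
In the first case, $\alpha_j \ge 0$ and $s'(x_j) < s(x_j) = z_j$, so $\alpha'_j = -1$.
In the second case, $\alpha'_j \le 0$ and $s(x_j) > s'(x_j) = z_j$, so $\alpha_j = +1$.
Both contradict $\alpha_j \le \alpha'_j$.
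\end{proof}

\begin{corollary}
Each wiggly arc of $P$ is the arc of a unique string.
\end{corollary}

\begin{proof}
Distinct strings have distinct arcs by Lemma~\ref{lem:comparison}.
If $L_{ik}$ has $m$ elements strictly between $i$ and $k$, there are $2^m$ strings and $2^m$ arcs from $i$ to $k$.
\end{proof}

\begin{lemma}
\label{lem:bends}
In a pointed graph on $Q$, the paths $a<j<c$ with a given middle vertex $j$ are either all concave or all convex.
\end{lemma}

\begin{proof}
The two edges of a concave (resp.~convex) path, directed away from $q_j$, have a positive combination which points vertically down (resp.~up).
These two directions do not fit in an open half-plane.
\end{proof}

\subsection{Shadow map}
\label{subsec:shadow}

We can now compare the complexes $\WC(P)$ and $\Delta(Q)$.

\begin{definition}
The \defn{shadow} $\Sh(\alpha)$ of a wiggly arc $\alpha$ is the edge set of its string.
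The shadow of a set $F$ of arcs is the graph $\Sh(F) := \bigcup_{\alpha \in F} \Sh(\alpha)$ on $Q$.
An arc is \defn{straight} if its shadow is a single edge $e$, and we then denote it by $\alpha^e$.
\end{definition}

\begin{proposition}
\label{prop:shadow}
If $F \in \WC(P)$, then $\Sh(F) \in \Delta(Q)$.
\end{proposition}

\begin{proof}
Suppose first that two edges $e \in \Sh(\alpha)$ and $e' \in \Sh(\alpha')$ cross in $Q$, with $\alpha,\alpha' \in F$.
If $\alpha$ and $\alpha'$ lie on the same line, the difference of their strings changes sign, so (C3) holds by Lemma~\ref{lem:comparison}.
They therefore lie on distinct lines.
By (P2), the closed segments $e$ and $e'$ meet in $P$.
As their four endpoints are distinct, they meet in the interior of one of them, say $e$.
Since (C1) fails, the meeting point is an endpoint $j$ of $\alpha'$, so that $e' = \{j,m\}$ for some $m$.
Now $j$ is an inner point of $\alpha$ and not a bend, so $q_j$ lies on side $-\alpha_j$ of $e$.
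Since (C2) fails, $p_m$ lies on side $-\alpha_j$ of $e$, and so does $q_m$ by (P1).
Hence $e$ and $e'$ do not cross in $Q$, a contradiction.

We now check pointedness at a vertex $j$.
If no string of $F$ bends at $j$, the edges of $\Sh(F)$ at $j$, drawn on $P$, have the directions of the arcs of $F$ with endpoint $j$.
They are pointed in $P$, hence in $Q$ by (P2).

Assume now that the string of some arc of $F$, lying on a line $L$, bends at $j$.
By Lemma~\ref{lem:comparison}, the strings of $F$ on $L$ which bend at $j$ are totally ordered near $x_j$.
Moreover, a convex one would lie weakly below a concave one, which is impossible as both pass through $q_j$.
By symmetry, we assume that they are all concave.
Let $s$ be a highest one near $x_j$, and let $K$ be the pointed cone with apex $q_j$ spanned by its two edges at $j$.
This cone consists of the points weakly below the straight lines supporting both edges.
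It contains the edges at $j$ of all strings of $F$ on $L$ which bend at $j$.
An arc of $F$ on $L$ with endpoint $j$ has letter $0 < +1$ at $j$, so its string lies weakly below $s$ by Lemma~\ref{lem:comparison}, and its edge at $j$ lies in $K$.
Finally, consider an arc of $F$ on another line whose string has $j$ as a vertex.
Since (C1) and (C2) fail, this arc joins $j$ to a point below $L$, and its edge at $j$ lies in $K$ by (P1).
Thus $K$ contains all edges of $\Sh(F)$ at $j$.
\end{proof}

Conversely, the shadow detects all conflicts which involve more than one line.

\begin{proposition}
\label{prop:converse}
Let $F$ be a set of wiggly arcs with $\Sh(F) \in \Delta(Q)$.
If no two arcs of $F$ are opposite or satisfy {\rm (C3)}, then $F \in \WC(P)$.
\end{proposition}

\begin{proof}
We claim that if $j$ is an inner point of $\alpha \in F$, then $\Sh(F)$ has no edge $\{j,m\}$ with $p_m$ on side $\alpha_j$ of the line of $\alpha$.
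Suppose otherwise, and let $a<j<c$ be the closest vertices of the string of $\alpha$ strictly before and after $j$.
If $j$ is not a bend, then by (P1) the straight line $q_aq_c$ separates $q_j$ from $q_m$, and the straight line $q_jq_m$ separates $q_a$ from $q_c$.
So the edges $\{a,c\}$ and $\{j,m\}$ cross.
If $j$ is a bend, then by (P1) the point $q_m$ lies on side $\alpha_j$ of both $q_aq_j$ and $q_jq_c$.
So $q_j$ lies inside the triangle $q_aq_cq_m$, and $\Sh(F)$ is not pointed.
This proves the claim.

The claim rules out (C2).
Suppose that $\alpha,\alpha' \in F$ satisfy (C1).
If their meeting point is a vertex of one of the two strings, the two edges of this string at this vertex go to both sides of the other line, against the claim.
Otherwise, an edge of $\Sh(\alpha)$ and an edge of $\Sh(\alpha')$ cross transversally in $P$, hence in $Q$ by (P1).
Finally, if three arcs of $F$ with a common endpoint positively span the plane, so do their edges at this endpoint, in $P$ and thus in $Q$ by (P1).
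\end{proof}

\subsection{Fibers}
\label{subsec:fibers}

The two remaining kinds of conflicts can be resolved without changing the shadow.

\begin{lemma}
\label{lem:exchange}
Let $\alpha,\alpha'$ be two arcs on the same line with $\Sh(\{\alpha,\alpha'\}) \in \Delta(Q)$.
\begin{enumerate}[(i)]
\item If they are opposite at $j$, there is an arc $\beta$ with $\Sh(\beta) = \Sh(\alpha) \sqcup \Sh(\alpha')$, whose letters away from $j$ are those of $\alpha$ and $\alpha'$.
\item If they cross, choose $a<c$ in $D(\alpha) \cap D(\alpha')$ such that $(\alpha_a-\alpha'_a)(\alpha_c-\alpha'_c)<0$ and such that $\alpha$ and $\alpha'$ agree strictly between $a$ and $c$.
Let $\beta$ follow $\alpha$ at positions $\le a$ and $\alpha'$ at positions $>a$, and let $\beta'$ follow $\alpha'$ at positions $\le a$ and $\alpha$ at positions $>a$.
Then $\Sh(\beta) + \Sh(\beta') = \Sh(\alpha) + \Sh(\alpha')$ as multisets of edges.
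\end{enumerate}
\end{lemma}

\begin{proof}
For (i), concatenate the two strings.
For (ii), let $s,s'$ be the strings of $\alpha,\alpha'$, and assume that $\alpha_a>\alpha'_a$.
Then $s(x_a) \ge z_a \ge s'(x_a)$ and $s(x_c) \le z_c \le s'(x_c)$, so the strings meet at an abscissa in $[x_a,x_c]$.
Their union is non-crossing, so they meet at a common vertex or inside a common edge.
In the latter case, the left end of this edge is at least $a$, because $\alpha_a \ne \alpha'_a$.
In both cases, the strings have a common vertex $j$ with $a \le j \le c$.

Exchange the parts of $s$ and $s'$ to the right of $j$.
We obtain two strings, each starting weakly before $a$ and ending weakly after $c$, and it suffices to see that their arcs are $\beta$ and $\beta'$.
The letters away from $j$ are inherited from $\alpha$ and $\alpha'$, and are as required since these words agree strictly between $a$ and $c$.
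By Lemma~\ref{lem:bends}, those of the four strings which bend at $j$ have the same letter there, while the others have letter $0$.
If $a<j<c$, all four bend at $j$.
If $j = a$ (resp.~$j = c$), whether a string bends at $j$ only depends on its left (resp.~right) part.
So the letters at $j$ are as required too.
\end{proof}

A \defn{weighted face} of a simplicial complex is a nonnegative function on its vertices whose support is a face.
The shadow of a weighted face $\mu$ of $\WC(P)$ gives each edge $e$ the weight $\sum_{\alpha \,:\, e \in \Sh(\alpha)} \mu(\alpha)$.
It is a weighted face of $\Delta(Q)$ by Proposition~\ref{prop:shadow}.

\begin{proposition}
\label{prop:injective}
A weighted face of $\WC(P)$ is determined by its shadow.
\end{proposition}

\begin{proof}
Each edge lies on a single line of $P$, so we can recover the weighted face $\mu$ one line at a time.
Fix a line $L$.
All arcs and edges below lie on $L$.

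For $j \in L$, let $\ell$ and $r$ be the total weights of the edges ending and starting at $j$.
No two arcs in the support of $\mu$ are opposite.
Hence the strings which bend at $j$ have total weight $\min(\ell,r)$, those which end at $j$ have total weight $\ell - \min(\ell,r)$, and those which start at $j$ have total weight $r - \min(\ell,r)$.
The letter at $j$ of the bending strings can be read from the shadow by Lemma~\ref{lem:bends}.
Any other arc with inner point $j$ has exactly one edge jumping over $j$, and this edge determines its letter at $j$.
So the shadow determines the total weights of the arcs which start at $j$, end at $j$, pass above $j$, and pass below $j$.

For $a<c$ in $L$ and a word $u \in \{-1,0,1\}^{L \cap [a,c]}$ with no zero strictly between $a$ and $c$, let $m(u)$ be the total weight of the arcs $\alpha$ with $a,c \in D(\alpha)$ which restrict to $u$.
We show by induction on the length of $u$ that the shadow determines $m(u)$.
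This suffices, as $m(\alpha) = \mu(\alpha)$ for each arc $\alpha$.

Fix $a$, $c$ and the possibly empty word $w$ strictly between them, and consider the $3 \times 3$ matrix $M_{t,t'} := m(t\,w\,t')$.
Its row and column sums are known: by the second paragraph if $w$ is empty, and because they equal $m(t\,w)$ and $m(w\,t')$ otherwise.
Cut $M$ into four blocks, after row $t_0$ and after column $t'_0$.
Since (C3) fails on the support of $\mu$, one of the two off-diagonal blocks vanishes.
Therefore
\[
\sum_{t \le t_0,\ t' \le t'_0} M_{t,t'} = \min\Big( \sum_{t \le t_0} \sum_{t'} M_{t,t'} \,,\ \sum_{t} \sum_{t' \le t'_0} M_{t,t'} \Big)
\]
is known for all $t_0,t'_0$, which determines $M$.
\end{proof}

\section{Pseudotriangulation polyhedra and wigglyhedra}
\label{sec:polytopes}

After some conventions (Section~\ref{subsec:polyhedra}), we recall the polyhedron realizing $\Delta(Q)$ (Section~\ref{subsec:RSS}) and add inequalities to it in order to realize $\WC(P)$ (Section~\ref{subsec:wigglyhedra}).
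The proofs are collected in Section~\ref{subsec:proofs}.

\subsection{Recollection on simple polyhedra}
\label{subsec:polyhedra}

Consider a finite system of inequalities $g_t(v) \ge c_t$, where the $g_t$ are linear forms, defining a nonempty polyhedron $X$.
The \defn{tight set} of a point $v \in X$ is the set of indices $t$ with $g_t(v) = c_t$.
We say that the system \defn{realizes} a simplicial complex $K$ if its tight sets are exactly the faces of $K$, and the forms in each tight set are linearly independent.
We use three standard facts, see for instance~\cite{Ziegler}.
\begin{enumerate}[(F1)]
\item A linear form bounded below on $X$ reaches its minimum at some point, and is a nonnegative combination of the forms tight at this point.
\item If the forms in a tight set are linearly independent, all its subsets are tight sets.
\item If the system realizes $K$, the faces $F$ of $K$ are in inclusion reversing bijection with the nonempty faces of $X$, and $F$ corresponds to a face of codimension $|F|$.
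The cones $\R_{\ge 0}\{g_t : t \in F\}$ form a simplicial fan, the (inner) \defn{normal fan} of $X$.
Consequently, each nonnegative combination of the forms $g_t$ equals $\sum_t \mu(t) g_t$ for a unique weighted face $\mu$ of $K$.
\end{enumerate}

\subsection{Pseudotriangulation polyhedra}
\label{subsec:RSS}

Let $V$ be the space of velocities $v = (v_1,\dots,v_n) \in (\R^2)^n$ modulo the infinitesimal rigid motions of $Q$.
It has dimension $2n-3$.
To each edge $e = \{i,j\}$, we associate the linear form and the affine function on $V$ given by
\[
g_e(v) := \langle q_i-q_j ,\, v_i-v_j \rangle
\qquad\text{and}\qquad
\sigma_e(v) := g_e(v) - \det(q_i,q_j)^2 .
\]

\begin{theorem}[{\cite[Sect.~3]{RSS}}]
\label{thm:RSS}
The inequalities $\sigma_e \ge 0$, for all edges $e$, realize the complex $\Delta(Q)$.
In the polyhedron $\X(Q) \subseteq V$ that they define, the face where all convex hull edges of $Q$ are tight is nonempty and bounded.
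\end{theorem}

For a graph $N \notin \Delta(Q)$, the function $\max_{e \in N} \sigma_e$ reaches its minimum on $\X(Q)$ by linear programming, and this minimum is positive by Theorem~\ref{thm:RSS}.
We let $\rho>0$ be the least of these minima, with $\rho = \infty$ if there is no such graph.

\subsection{Wigglyhedra}
\label{subsec:wigglyhedra}

The normal vector of an arc is read from its shadow, and its right hand side rewards long arcs which oscillate little.

\begin{definition}
For a wiggly arc $\alpha$ of $P$, set
\[
g_\alpha := \sum_{e \in \Sh(\alpha)} g_e,
\qquad
\sigma_\alpha := \sum_{e \in \Sh(\alpha)} \sigma_e,
\qquad
E(\alpha) := \sum_{\substack{i,k \in D(\alpha) \\ i<k}} \frac{(\alpha_i-\alpha_k)^2}{10^{\,k-i}},
\]
and
\[
\lambda(\alpha) := |D(\alpha)| - 2 - E(\alpha),
\qquad
\kappa(\alpha) := \lambda(\alpha) - \sum_{e \in \Sh(\alpha)} \lambda(\alpha^e).
\]
\end{definition}

\begin{definition}
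Fix $\eps>0$ such that $\eps\,\kappa(\alpha) < \rho$ for all arcs $\alpha$.
The \defn{wiggly polyhedron} $\W(P,Q) \subseteq V$ is defined by the inequalities
\begin{equation}
\label{eq:system}
\sigma_\alpha(v) \ge \eps\,\kappa(\alpha) \qquad \text{for all wiggly arcs $\alpha$ of $P$.}
\end{equation}
The \defn{wigglyhedron} $\W^\circ(P,Q)$ is its face where all boundary arcs are tight.
\end{definition}

\begin{remark}
\label{rem:removahedron}
We have $\kappa(\alpha^e) = 0$ for each edge $e$.
Hence, deleting from \eqref{eq:system} the inequalities of the non-straight arcs leaves exactly the inequalities of $\X(Q)$.
In particular, $\W(P,Q) \subseteq \X(Q)$.
\end{remark}

The following two statements are proved in Section~\ref{subsec:proofs}.
The second is the conjecture of~\cite{BP}.

\begin{theorem}
\label{thm:polyhedron}
The system \eqref{eq:system} realizes the wiggly complex $\WC(P)$.
The normal fan of $\W(P,Q)$ refines that of $\X(Q)$, and the cone of a face $F$ lies in the cone of its shadow $\Sh(F)$.
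\end{theorem}

\begin{theorem}
\label{thm:polytope}
For any set $P$ of $n \ge 3$ points in the plane, the wigglyhedron $\W^\circ(P,Q)$ is a simple polytope of dimension $2n-3-b$, and the reduced wiggly complex $\WC^\circ(P)$ is the boundary complex of its polar.
\end{theorem}

Standard properties of polytopes~\cite{Ziegler} then give the following.

\begin{corollary}
Each wiggly pseudotriangulation of $P$ has $2n-3$ arcs, and each of its internal arcs can be flipped in a unique way.
The flip graph is connected, and $\WC^\circ(P)$ is a shellable sphere.
\end{corollary}

\begin{example}
In Example~\ref{exm:square}, raise the point $3$ slightly.
The only non-straight arcs are then $15^+$ and $24^+$.
The pseudotriangulation polytope of $Q$ has dimension $3$, with $6$ facets and $8$ vertices.
The two additional inequalities $\sigma_{13}+\sigma_{35} \ge 0.98\,\eps$ and $\sigma_{23}+\sigma_{34} \ge 0.8\,\eps$ cut off two of its edges, and leave $8$ facets and $12$ vertices.
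\end{example}

\begin{example}
When $P$ is in general position, we can take $Q = P$, and $\W(P,P) = \X(P)$.
When $P$ is aligned, any set $Q$ in general position with the same abscissae is a perturbation of $P$.
Hence every pseudotriangulation polyhedron on $n$ points is obtained by deleting inequalities from a realization of the wiggly complex of $n$ aligned points.
This realization depends on $Q$, and its face $\W^\circ(P,Q)$ is combinatorially equivalent to the wigglyhedron of~\cite{BP}.
\end{example}

\subsection{Proof of Theorems~\ref{thm:polyhedron} and~\ref{thm:polytope}}
\label{subsec:proofs}

We first check that the right hand sides increase when a conflict is resolved.

\begin{lemma}
\label{lem:heights}
With the notation of Lemma~\ref{lem:exchange}, we have $\kappa(\beta) > \kappa(\alpha)+\kappa(\alpha')$ in case {\rm (i)}, and $\kappa(\beta)+\kappa(\beta') > \kappa(\alpha)+\kappa(\alpha')$ in case {\rm (ii)}.
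\end{lemma}

\begin{proof}
Both operations preserve the multiset of edges, so we can replace $\kappa$ by $\lambda$.
We will use that $\sum_{r \ge 1} (r+1)10^{-r} = 19/81 < 1/4$.

In case (i), the arc $\beta$ has one more inner point than $\alpha$ and $\alpha'$ together.
Only the pairs $i<k$ with $i \le j \le k$ contribute to $E(\beta)-E(\alpha)-E(\alpha')$.
Each contributes at most $4 \cdot 10^{i-k}$, and at most $r+1$ of them satisfy $k-i = r$.
So this difference is less than $1$.

In case (ii), the total number of inner points is unchanged, and we show that
\[
E(\alpha)+E(\alpha')-E(\beta)-E(\beta') > 0.
\]
The pair $(\beta,\beta')$ coincides with $(\alpha,\alpha')$ at positions $<c$, and with $(\alpha',\alpha)$ at positions $>a$.
So only the pairs $(i,k)$ with $i \le a$ and $k \ge c$ contribute.
The pair $(a,c)$ contributes
\[
-2\,(\alpha_a-\alpha'_a)(\alpha_c-\alpha'_c)\,10^{a-c} \ \ge\ 2 \cdot 10^{a-c}.
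\]
Any other pair contributes at least $-8 \cdot 10^{i-k}$, and at most $r+1$ of them satisfy $k-i = c-a+r$.
Together, they contribute more than $-2 \cdot 10^{a-c}$.
\end{proof}

\begin{lemma}
\label{lem:tight}
The polyhedron $\W(P,Q)$ is nonempty, and all its tight sets are faces of $\WC(P)$.
\end{lemma}

\begin{proof}
The dilation $v_i = t\,q_i$ satisfies \eqref{eq:system} for large $t$.
Let $F$ be the tight set of a point $v \in \W(P,Q)$.
By Remark~\ref{rem:removahedron}, all $\sigma_e(v)$ are nonnegative.
For $\alpha \in F$ and $e \in \Sh(\alpha)$, we thus have $\sigma_e(v) \le \sigma_\alpha(v) = \eps\,\kappa(\alpha) < \rho$.
By definition of $\rho$, this implies that $\Sh(F) \in \Delta(Q)$.

We can therefore apply Lemmas~\ref{lem:exchange} and~\ref{lem:heights} to any two arcs $\alpha,\alpha' \in F$ on the same line.
If they satisfied (C3), we would get
\[
\sigma_\beta(v)+\sigma_{\beta'}(v) = \sigma_\alpha(v)+\sigma_{\alpha'}(v) = \eps\big(\kappa(\alpha)+\kappa(\alpha')\big) < \eps\big(\kappa(\beta)+\kappa(\beta')\big),
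\]
against \eqref{eq:system}.
If they were opposite, we would get $\sigma_\beta(v) < \eps\,\kappa(\beta)$ in the same way.
Hence $F \in \WC(P)$ by Proposition~\ref{prop:converse}.
\end{proof}

\begin{lemma}
\label{lem:unique}
A weighted face $\mu$ of $\WC(P)$ is determined by the linear form $\sum_\alpha \mu(\alpha) g_\alpha$.
\end{lemma}

\begin{proof}
This form equals $\sum_e w(e) g_e$, where $w$ is the shadow of $\mu$.
As $w$ is a weighted face of $\Delta(Q)$, it is determined by the form, by Theorem~\ref{thm:RSS} and (F3).
In turn, $w$ determines $\mu$ by Proposition~\ref{prop:injective}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polyhedron}]
Let $F \in \WC(P)$.
The forms $g_\alpha$ for $\alpha \in F$ are linearly independent, since the positive and negative parts of a dependence would contradict Lemma~\ref{lem:unique}.
The form $\sum_{\alpha \in F} g_\alpha$ is bounded below on $\W(P,Q)$.
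By (F1), it equals $\sum_\alpha \mu(\alpha) g_\alpha$ for some $\mu \ge 0$ supported in a tight set $F'$.
By Lemma~\ref{lem:tight}, $\mu$ is a weighted face of $\WC(P)$, so it is the indicator function of $F$ by Lemma~\ref{lem:unique}.
Thus $F \subseteq F'$.
As $F'$ is a face of $\WC(P)$, its forms are independent, so $F$ is a tight set by (F2).
Together with Lemma~\ref{lem:tight}, this shows that \eqref{eq:system} realizes $\WC(P)$.

The cone of $F$ lies in the cone of $\Sh(F)$ by definition of $g_\alpha$.
Both fans cover the cone spanned by all forms $g_e$, so one refines the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
By Theorem~\ref{thm:polyhedron} and (F3), the face $\W^\circ(P,Q)$ has dimension $2n-3-b$, and its nonempty faces are in inclusion reversing bijection with the faces of $\WC^\circ(P)$.
It remains to see that it is bounded.

Concatenate the strings of the upper boundary arcs into a path from $1$ to $n$.
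This path is concave at the bends of these strings, whose letters are $+1$, and at their junctions by (P1).
Every other point of $Q$ lies below the path: because its letter is $+1$ if it is an inner point of an upper boundary arc, and by (P1) otherwise.
This path is thus the upper hull of $Q$.
The same holds for the lower hull, so every convex hull edge of $Q$ lies in the shadow of a boundary arc.

Now let $u$ be a recession direction of $\W^\circ(P,Q)$.
Then $g_e(u) \ge 0$ for all edges $e$, and $g_\alpha(u) = 0$ for all boundary arcs $\alpha$.
Hence $g_e(u) = 0$ for all convex hull edges $e$ of $Q$.
So $u$ is a recession direction of the bounded face of Theorem~\ref{thm:RSS}, and $u = 0$.
\end{proof}

\section{Truncations}
\label{sec:truncations}

We finally show that the non-straight arcs can be inserted one at a time, each by truncating a face of codimension $2$ (Section~\ref{subsec:subdivisions}), and we apply this to face numbers (Section~\ref{subsec:gamma}).

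\subsection{Edge subdivisions}
\label{subsec:subdivisions}

The \defn{subdivision} of an edge $\{u,w\}$ of a simplicial complex adds a vertex $t$, and replaces each facet $F \supseteq \{u,w\}$ by the two facets $(F \smallsetminus \{u\}) \cup \{t\}$ and $(F \smallsetminus \{w\}) \cup \{t\}$.
It makes $u$ and $w$ non-adjacent and creates no adjacency between old vertices.
Any neighbor of $t$ other than $u$ and $w$ formed a face with $u$ and $w$ before the subdivision.
In a simplicial fan, this operation is performed by inserting the ray $g_t = g_u+g_w$.
Edge subdivisions also govern braid moves in subword complexes~\cite{Gorsky}, which is closely related to the case of a single aligned triple below.

\begin{proposition}
\label{prop:subdivisions}
The complex $\WC(P)$ is obtained from $\Delta(Q)$ by a sequence of edge subdivisions.
\end{proposition}

\begin{proof}
We start from $\Delta(Q)$, where each edge $e$ is identified with the arc $\alpha^e$, and proceed in stages $j = 2,\dots,n-1$.
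At stage $j$, we list the pairs $(\pi,e)$ of current vertices on a common line, with $\pi$ ending at $j$ and $e$ starting at $j$.
When the turn of such a pair comes, we subdivide it if it is an edge of the current complex, and we name the new vertex by the arc $\pi e$ of the concatenated string.
An arc can only be created at the stage of its last bend, so the arcs $e$ above are straight, and no arc is created twice.

It remains to order the pairs within a stage, which we do line by line.
Order the arcs ending (resp.~starting) at $j$ lexicographically, reading their letters away from $j$.
These are total orders, which agree with $\preccurlyeq$ on non-crossing pairs.
We treat the pairs $(\pi,e)$ forming a concave bend from largest to smallest, in some linear extension of the product order, and then those forming a convex bend from smallest to largest.

At all times, the shadow of each face belongs to $\Delta(Q)$.
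We claim moreover that adjacent vertices never satisfy (C3).
This holds initially, since by Lemma~\ref{lem:exchange}\,(ii) two crossing straight arcs with shadow in $\Delta(Q)$ could be exchanged for a different pair of arcs with the same two edges, which is absurd.
Consider the creation of $\alpha = \pi e$, say with a concave bend, and a neighbor $\alpha'$ of $\alpha$ on the same line.
By induction, $\alpha'$ crosses neither $\pi$ nor $e$.
If $j \notin D(\alpha')$, then $\alpha'$ does not cross $\alpha$.
If $\alpha'_j = -1$, then $\alpha' \preccurlyeq \pi$ and $\alpha' \preccurlyeq e$, so $\alpha' \preccurlyeq \alpha$.
Similarly, $\alpha \preccurlyeq \alpha'$ if $\alpha'_j = +1$.
Suppose finally that $\alpha'$ ends at $j$, the case where it starts at $j$ being symmetric.
If $\alpha' \preccurlyeq \pi$, then $\alpha' \preccurlyeq \alpha$.
Otherwise, $\alpha'$ is larger than $\pi$, and $\{\alpha',\pi,e\}$ was a face just before the subdivision.
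By Lemma~\ref{lem:bends}, the pair $(\alpha',e)$ is also concave.
It was thus treated earlier and was no longer an edge, a contradiction.

In the final complex, no two opposite arcs $\pi,\pi'$ are adjacent.
Indeed, say that $\pi$ ends and $\pi'$ starts at $j$.
If $\pi'$ is straight, they are not adjacent after stage $j$.
If $\pi' = \pi''e$ is created later, it can only be adjacent to $\pi$ if $\pi''$ was at that time, and we conclude by induction on the number of edges of $\pi'$.

By Proposition~\ref{prop:converse}, the final complex is therefore a subcomplex of $\WC(P)$.
Its cones, spanned by the forms $g_\alpha$, cover the normal fan of $\X(Q)$.
For $F \in \WC(P)$, the form $\sum_{\alpha \in F} g_\alpha$ lies in one of these cones, so $F$ belongs to the final complex by Lemma~\ref{lem:unique}.
\end{proof}

\subsection{Points in weakly convex position}
\label{subsec:gamma}

A \defn{$2$-truncated cube} is a simple polytope whose dual complex is obtained from the boundary of a cross-polytope by edge subdivisions.
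V.~Buchstaber and V.~Volodin~\cite{BV} showed that this class contains the associahedra and is closed under taking faces, and that its members are flag and have a nonnegative $\gamma$-vector, as predicted by the conjecture of \'S.~Gal~\cite{Gal}.

\begin{corollary}
If all points of $P$ lie on the boundary of its convex hull, in particular if they are aligned, then the wigglyhedron of $P$ is combinatorially a $2$-truncated cube.
Hence its $\gamma$-vector is nonnegative.
\end{corollary}

\begin{proof}
For a small $\eta>0$, move each point $p_i$ of the upper hull up by $\eta(x_i-x_1)(x_n-x_i)$, and each other point down by this amount.
This gives a perturbation $Q$ in convex position.
Then $\Delta(Q)$ is the join of the simplex $H$ of its $n$ convex hull edges with the dual complex $A$ of an associahedron.
Let $C$ be the boundary complex of a cross-polytope having $H$ as a facet.
The join $C * A$ is dual to a $2$-truncated cube, and remains so after the subdivisions of Proposition~\ref{prop:subdivisions}.
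The shadows of the boundary arcs cover $H$, so a face containing all boundary arcs comes from a face of $C * A$ containing $H$, hence from a face of $\Delta(Q)$.
The link of the boundary arcs in the subdivided complex is therefore $\WC^\circ(P)$, which is thus dual to a face of a $2$-truncated cube.
\end{proof}

\begin{remark}
Theorem~\ref{thm:RSS} requires actual points in the plane, and so does our construction.
We do not address the polytopality question for non-stretchable pseudoline arrangements, which is part of a question of~\cite{PilaudPocchiola}.
\end{remark}

\end{document}
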